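\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\koba}{\mathsf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of localization of the Kobayashi distance]
{A short proof of the localization of the Kobayashi distance under weak visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sarkar's additive localization theorems for the
Kobayashi distance. It rests on one inequality, which compares the Kobayashi
distance of a hyperbolic domain in $\C^d$ with that of an arbitrary open subset
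and which needs no visibility assumption.
\end{abstract}

\maketitle

\section{Introduction}

For a domain $\Omega\subset\C^d$, write $\koba_\Omega$ for its Kobayashi
pseudodistance and $\kappa_\Omega$ for its Kobayashi--Royden pseudometric. Assume
that $\Omega$ is Kobayashi hyperbolic, that is, $\koba_\Omega$ separates points.
If $U$ is an open set meeting $\partial\Omega$, then
$\koba_\Omega\le\koba_{U\cap\Omega}$ on $U\cap\Omega$. Additive localization is
the reverse inequality, up to a constant, on a smaller set. Our purpose is to
derive it from weak visibility (Definition~\ref{D:vis}) by a short and direct
argument.\medskip

For strongly pseudoconvex domains, additive localization follows from the
estimates of Balogh--Bonk \cite{BB}. Liu--Wang \cite{LW} proved it for locally
log-type convex domains, and Bracci--Nikolov--Thomas \cite{BNT} for locally convex
domains with a local visibility property. Sarkar \cite{S} then removed convexity
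altogether. His main result, \cite[Theorem~1.1]{S}, is the first theorem that we
reprove.

\begin{theorem}\label{T:local}
Let $\Omega\subset\C^d$ be a Kobayashi hyperbolic domain, and let $U\subset\C^d$
be an open set that meets $\partial\Omega$ and for which $U\cap\Omega$ is
connected. Assume that any two distinct points of $U\cap\partial\Omega$ have the
weak visibility property with respect to $(U\cap\Omega,\koba_{U\cap\Omega})$. Let
$W\subset\subset W_0\subset\subset U$ be open sets with $W\cap\Omega\ne\emptyset$
and $\koba_\Omega(W_0\cap\Omega,\Omega\setminus U)>0$. Then there is a constant
$C>0$ such that
\[
\koba_{U\cap\Omega}(z,w)\le\koba_\Omega(z,w)+C
\qquad\text{for all } z,w\in W\cap\Omega .
\]
\end{theorem}

The same argument gives its companion, \cite[Theorem~1.3]{S}, in which visibility
refers to the ambient domain.

\begin{theorem}\label{T:global}
Let $\Omega\subset\C^d$ be a Kobayashi hyperbolic domain, and let $U\subset\C^d$
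be an open set that meets $\partial\Omega$. Assume that any two distinct points of
$U\cap\partial\Omega$ have the weak visibility property with respect to
$(\Omega,\koba_\Omega)$. Let $W\subset\subset U$ be an open set with
$W\cap\Omega\neq\emptyset$. Then there is a constant $C>0$ such that
\[
\koba_{U\cap\Omega}(z,w)\le\koba_\Omega(z,w)+C
\]
for all $z,w\in W\cap\Omega$ that lie in the same component of $U\cap\Omega$.
\end{theorem}

\begin{remark}
The proviso about components is implicit in \cite{S} and explicit in \cite{NOT}.
Without it the left-hand side is not finite.
\end{remark}

\subsection*{A localization inequality without visibility}
We deduce both theorems from the following estimate, which we have not found in
the literature.

\begin{theorem}\label{T:ineq}
Let $\Omega\subset\C^d$ be a Kobayashi hyperbolic domain, let $D\subsetneq\Omega$
be open, and put $\rho(z)=\koba_\Omega(z,\Omega\setminus D)$. Then for all
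$z,w\in D$,
\begin{equation}\label{E:main}
e^{-\koba_\Omega(z,w)/2}\;\le\;e^{-\koba_D(z,w)/2}+e^{-(\rho(z)+\rho(w))/2}.
\end{equation}
\end{theorem}

The two terms on the right reflect an alternative: a path from $z$ to $w$ either
stays in $D$ or has length at least $\rho(z)+\rho(w)$. By \eqref{E:main},
additive localization holds as soon as $\koba_D(z,w)-\rho(z)-\rho(w)$ is bounded
above. This reduces the problem to a bound on the distance from one point to a
fixed compact set. That bound comes from visibility and from \eqref{E:main}
again.\medskip

The closest earlier proofs are that of \cite{S} and its simplified, pointwise
version by Nikolov--\"Okten--Thomas \cite[Theorem~9 and Lemma~10]{NOT}. The same
scheme is followed by Nikolov--\"Okten \cite{NO} and Rawat--Sarkar \cite{RS}. In
it, visibility is first used to show that $\rho$ grows linearly along
almost-geodesics confined to a smaller neighbourhood. Under the local hypothesis,
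this requires an auxiliary multiplicative comparison of the distances to the
complement in the two metrics. Almost-geodesics that leave the neighbourhood are
then cut at their first and last exits and handled by a second visibility
argument.

We need none of these steps. If $\koba_\Omega(z,w)<\rho(z)+\rho(w)$, the linear
growth of $\rho$ is just the triangle inequality. Otherwise \eqref{E:main} is
trivial, and no curve from $z$ to $w$ has to be examined.

The idea of integrating the exponentially small error in Royden's lemma along an
almost-geodesic is taken from \cite{BNT,S}. The one-point bound in
Lemma~\ref{L:criterion} is a relative of the weak Gromov property of \cite{NOT}.
Royden's lemma is also combined with the triangle inequality by Edigarian
\cite[Lemma~4.1]{E}, who obtains a multiplicative estimate when
$\koba_\Omega(z,w)<\rho(z)$.

\section{Preliminaries}

\subsection{Notations and conventions}
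\begin{itemize}
\item $\D$ is the unit disc, and $\koba_\D(0,\zeta)=\tanh^{-1}|\zeta|$.
\item $X\subset\subset U$ means that $\overline X$ is a compact subset of $U$.
Closures and boundaries are taken in $\C^d$.
\item The distance from a point to a set, or between two sets, is the infimum of
the distances between their points.
\item On a disconnected open set $D$, both $\koba_D$ and $\kappa_D$ are defined
componentwise. We put $\koba_D=+\infty$ between different components, and
$e^{-\infty}=0$.
\end{itemize}

Let $G\subset\C^d$ be a Kobayashi hyperbolic domain. The following notions go
back to Bharali--Zimmer \cite{BZ1}; we use them in the form given in \cite{S}.

\begin{definition}
Let $\eps\ge0$. A {\bf $(1,\eps)$-almost-geodesic} of $G$ is an absolutely
continuous curve $\gamma:[0,a]\to G$ such that
$\kappa_G(\gamma(t);\gamma'(t))\le1$ for almost every $t$, and
\[
|s-t|-\eps\le\koba_G(\gamma(s),\gamma(t))\le|s-t|+\eps
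\qquad\text{for all } s,t\in[0,a].
\]
\end{definition}

\begin{definition}\label{D:vis}
Two distinct points $p,q\in\partial G$ have the {\bf weak visibility} property
with respect to $(G,\koba_G)$ if, for each $\eps\ge0$, there are neighbourhoods
$P$ of $p$ and $Q$ of $q$, and a compact subset of $G$ that is met by every
$(1,\eps)$-almost-geodesic of $G$ from $P\cap G$ to $Q\cap G$.
\end{definition}

Visibility will be used only with $\eps=1$. Note that for $\eps\le 1$, a
$(1,\eps)$-almost-geodesic and all its subarcs are $(1,1)$-almost-geodesics. We
rely on three standard facts.
\begin{enumerate}
\item[(a)] $\koba_G$ induces the Euclidean topology on $G$ \cite{Ba}.
\item[(b)] $\koba_G(\gamma(0),\gamma(a))\le\int_0^a\kappa_G(\gamma(t);\gamma'(t))\,dt$
for every absolutely continuous curve $\gamma:[0,a]\to G$ \cite[Theorem~3.1]{V}.
\item[(c)] For each $\eps>0$, any two points of $G$ are joined by a
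$(1,\eps)$-almost-geodesic \cite[Proposition~5.3]{BZ2}.
\end{enumerate}
By (b) and the definition, a $(1,\eps)$-almost-geodesic $\gamma:[0,a]\to G$ from
$z$ to $w$ satisfies
\begin{equation}\label{E:ag}
\koba_G(z,\gamma(t))\le t,\qquad
\koba_G(\gamma(t),w)\le a-t,\qquad
a\le\koba_G(z,w)+\eps .
\end{equation}

\section{Proofs of the main results}

Throughout this section $\Omega$, $D$ and $\rho$ are as in Theorem~\ref{T:ineq}.
The function $\rho$ is finite and $1$-Lipschitz for $\koba_\Omega$. By (a), it is
continuous on $\Omega$ and positive exactly on $D$. We begin by recalling
\cite[Lemma~2]{R} and its proof.\medskip

\noindent{\bf Royden's Localization Lemma.}
For $z\in D$ and $v\in\C^d$,
\[
\kappa_D(z;v)\le\coth(\rho(z))\,\kappa_\Omega(z;v).
\]

\begin{proof}
Let $f:\D\to\Omega$ be holomorphic with $f(0)=z$, and let $r=\tanh\rho(z)$. If
$|\zeta|<r$, then $\koba_\Omega(z,f(\zeta))<\rho(z)$. So $\zeta\mapsto f(r\zeta)$
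maps $\D$ into $D$, and its derivative at $0$ is $rf'(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ineq}]
We may assume that $\koba_\Omega(z,w)<\rho(z)+\rho(w)$, since otherwise
\eqref{E:main} is obvious. Join $z$ to $w$ by a $(1,\eps)$-almost-geodesic
$\gamma:[0,a]\to\Omega$. For small $\eps>0$ we have
\[
m:=\tfrac12\bigl(\rho(z)+\rho(w)-a\bigr)>0 .
\]
Put $t_0=\rho(z)-m$. Since $\rho$ is $1$-Lipschitz, \eqref{E:ag} gives
\[
\rho(\gamma(t))\ge\max\{\rho(z)-t,\ \rho(w)-(a-t)\}=m+|t-t_0| .
\]
Thus $\gamma$ lies in $D$, and by (b) and Royden's lemma,
\begin{align*}
\koba_D(z,w)&\le\int_0^a\coth\bigl(m+|t-t_0|\bigr)\,dt\\
&\le a+2\int_m^\infty(\coth s-1)\,ds=a-2\log\bigl(1-e^{-2m}\bigr).
\end{align*}
Therefore
\[
e^{-\koba_D(z,w)/2}\ge e^{-a/2}\bigl(1-e^{-m}\bigr)
=e^{-a/2}-e^{-(\rho(z)+\rho(w))/2}.
\]
Now use $a\le\koba_\Omega(z,w)+\eps$ and let $\eps\to0$.
\end{proof}

The next two lemmas are direct consequences of \eqref{E:main}. The first reduces
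localization to a one-point bound, and the second supplies such a bound.

\begin{lemma}\label{L:criterion}
Let $E\subset D$, let $K\subset D$ be compact, and let $M\geq 0$. Suppose that
$\koba_D(z,K)\le\rho(z)+M$ for all $z\in E$. Then there is $C>0$ such that
$\koba_D(z,w)\le\koba_\Omega(z,w)+C$ whenever $z,w\in E$ lie in the same
component of $D$.
\end{lemma}

\begin{proof}
The set $K$ meets finitely many components of $D$, each in a compact set. Let $R$
be the largest $\koba_D$-diameter of these pieces. For $z,w$ as in the statement,
the triangle inequality gives $\koba_D(z,w)\le\rho(z)+\rho(w)+2M+R$. Inserting
this in the last term of \eqref{E:main}, we get
\[
e^{-\koba_\Omega(z,w)/2}\le\bigl(1+e^{M+R/2}\bigr)\,e^{-\koba_D(z,w)/2}.
\]
So we can take $C=2\log(1+e^{M+R/2})$.
\end{proof}

\begin{lemma}\label{L:barrier}
Let $z\in D$ and $X\subset D$, and suppose that $\rho\ge c>0$ on $X$. If every
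$(1,1)$-almost-geodesic of $\Omega$ from $z$ to $\Omega\setminus D$ meets $X$,
then
\[
\koba_D(z,X)\le\rho(z)+L(c),\qquad\text{where } L(c)=-2\log\bigl(1-e^{-c/2}\bigr).
\]
\end{lemma}

\begin{proof}
By (c) and \eqref{E:ag}, $\koba_\Omega(z,X)\le\koba_\Omega(z,y)+\eps$ for all
$y\in\Omega\setminus D$ and $0<\eps\le1$. Hence $\koba_\Omega(z,X)\le\rho(z)$.
Taking the supremum over $w\in X$ in \eqref{E:main}, we obtain
\[
e^{-\rho(z)/2}\le e^{-\koba_\Omega(z,X)/2}
\le e^{-\koba_D(z,X)/2}+e^{-c/2}e^{-\rho(z)/2},
\]
which rearranges to the stated bound.
\end{proof}

It remains to make visibility uniform on compact sets. This is routine; compare
\cite[Proposition~3.2]{S} and \cite[Proposition~8]{NOT}.

\begin{lemma}\label{L:uniform}
Let $G\subset\C^d$ be a Kobayashi hyperbolic domain, and let $A,B\subset\C^d$ be
disjoint compact sets. Suppose that every pair $p\in A\cap\partial G$,
$q\in B\cap\partial G$ has the weak visibility property with respect to
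$(G,\koba_G)$. Then some compact set $K\subset G$ is met by every
$(1,1)$-almost-geodesic of $G$ from $A\cap G$ to $B\cap G$.
\end{lemma}

\begin{proof}
Each $(p,q)\in(A\cap\overline G)\times(B\cap\overline G)$ has a neighbourhood
$P\times Q$ such that all $(1,1)$-almost-geodesics from $P\cap G$ to $Q\cap G$
meet one compact subset of $G$. If $p,q\in\partial G$, this is the hypothesis. If
one of the two points lies in $G$, a small closed ball about it serves both as its
neighbourhood and as the compact set. Take a finite subcover, and let $K$ be the
union of the corresponding compact sets.
\end{proof}

In the two proofs below we take $D=U\cap\Omega$. We may assume that
$D\ne\Omega$, as otherwise there is nothing to prove.

\begin{proof}[Proof of Theorem~\ref{T:local}]
Let $X=\Omega\cap\partial W_0\subset D$ and
$c=\koba_\Omega(W_0\cap\Omega,\Omega\setminus U)>0$. By continuity, $\rho\ge c$
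on $X$. Every curve in $\Omega$ from $W\cap\Omega$ to $\Omega\setminus D$ meets
$X$, so Lemma~\ref{L:barrier} applies to each $z\in W\cap\Omega$.

Since $U\cap\partial D=U\cap\partial\Omega$, we can apply Lemma~\ref{L:uniform}
with $G=D$, $A=\overline W$ and $B=\partial W_0$. It gives a compact set
$K\subset D$ that is met by every $(1,1)$-almost-geodesic of $D$ from
$W\cap\Omega$ to $X$. By (c), \eqref{E:ag} and Lemma~\ref{L:barrier},
\[
\koba_D(z,K)\le\koba_D(z,X)+1\le\rho(z)+L(c)+1
\qquad\text{for all } z\in W\cap\Omega .
\]
Lemma~\ref{L:criterion}, with $E=W\cap\Omega$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:global}]
Choose an open set $V$ with $W\subset\subset V\subset\subset U$. Let
$K\subset\Omega$ be given by Lemma~\ref{L:uniform} with $G=\Omega$,
$A=\overline W$ and $B=\partial V$. Then $X=K\cap\overline V$ is a compact subset
of $D$, so $\rho\ge c$ on $X$ for some $c>0$.

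A $(1,1)$-almost-geodesic of $\Omega$ from $W\cap\Omega$ to $\Omega\setminus D$,
stopped when it first reaches $\partial V$, lies in $\overline V$ and meets $K$.
Hence it meets $X$. By Lemma~\ref{L:barrier}, $\koba_D(z,X)\le\rho(z)+L(c)$ for
all $z\in W\cap\Omega$. Now apply Lemma~\ref{L:criterion} with $E=W\cap\Omega$
and the compact set $X$.
\end{proof}

\begin{remark}
Visibility of boundary points enters only through the conclusion of
Lemma~\ref{L:uniform}. If that conclusion is assumed instead, the same proofs give
the two intrinsic localization theorems of \cite[Section~1.1]{RS}. Each of those
theorems assumes visibility for two pairs of sets, and only the first pair is
needed here.
\end{remark}

\end{document}
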